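\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Askey-Wilson mixed moments and Rains' positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\LL{\mathcal{L}}
\newcommand\FF{\mathcal{F}}
\newcommand\RR{\mathcal{R}}
\newcommand\one{\mathbf{1}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Det{\mathrm{det}}
\newcommand\lift[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
The Koornwinder moments are minors of the matrix of Askey-Wilson mixed
moments. Rains conjectured that their numerators have nonnegative
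coefficients in the parameters $\xi,\alpha,\beta,\gamma,\delta,q$ of the
exclusion process. For every partition and every real $q\ge0$, the
coefficients in $\xi,\alpha,\beta,\gamma,\delta$ are shown to be nonnegative.
They are written as sums of squared norms in representations of a quantum
group. When $\gamma\delta=0$ the same holds for all minors.
\end{abstract}

\maketitle

\section{Introduction}

The Askey-Wilson polynomials \cite{AW} $p_k(x;a,b,c,d|q)$ have mixed moments
$\LL(x^np_k(x))$, which Kim and Stanton \cite{KS} computed by inserting the
parameters one at a time. After a change of variables these become partition
functions of the asymmetric exclusion process with boundary rates
$\alpha,\beta,\gamma,\delta$ and fugacity $\xi$, see \cite{USW,CSSW,CW}. The
minors formed from the first $m$ columns of the matrix of mixed moments are
the Koornwinder moments $M_\lambda$. They are the averages of Schur functions
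for the Koornwinder weight at $t=q$.

Rains \cite[Conjecture~4.4]{CW} conjectured that the numerator of $M_\lambda$
has nonnegative coefficients in $\xi,\alpha,\beta,\gamma,\delta,q$. When
$\lambda$ is one row this follows from the tableaux of Corteel and Williams
\cite{CW1} and of Corteel, Mandelshtam, and Williams \cite{CMW}. Cho, Kim, and
Kim \cite{CKK} recently proved it when $\lambda$ is one column. For general
$\lambda$, Cho et al.\ \cite{CKKLLS} found the minimal denominator and proved
the cases $(\xi,q)=(1,0)$ and $(\xi,q)=(1,1)$.

In this paper we prove the conjecture for all partitions, with all five of
$\xi,\alpha,\beta,\gamma,\delta$ kept as variables, at every real $q\ge0$
(Theorem~\ref{thm:main}). It follows from a finer positive expansion, indexed
by the nonzero Littlewood-Richardson coefficients, in which the dependence on
$\xi$ is explicit (Theorem~\ref{thm:LR}). We do not prove that the coefficients
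of the individual powers of $q$ are nonnegative. That part of the conjecture
remains open.

The proof starts in \S\ref{sec:one} with one operator in three variables whose
powers give the numerators of the moments. It is a product of $q$-exponential
factors, like those which link the generating functions in \cite{KS}, and of
weighted shifts. In \S\ref{sec:lift} the three exponents are replaced by three
representations of quantum $\mathfrak{gl}_m$. We show in \S\ref{sec:det} that
the resulting operator computes $m\times m$ determinants, and in
\S\ref{sec:pos} that it is conjugate to a sum of maps $\Phi\mapsto f^*\Phi f$.
Theorem~\ref{thm:skew} extends the result to all minors when $\gamma\delta=0$.

Two of the lemmas adapt known identities. Lemma~\ref{lem:loop} is a form of a
relation of Morton \cite{Morton} in the skein of the annulus.
Lemma~\ref{lem:pent} is a form of the pentagon identity \cite{FK}, whose skein
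version was proved by Hu \cite{Hu}. We prove both in the form needed. For $m=2$,
operators like those of \S\ref{sec:lift} occur in genus two skein theory
\cite{AS,CS}, which Hikami \cite{Hikami} has related to Askey-Wilson
polynomials.

Our notation for $q$-series follows \cite{GR}, with $(a)_n=(a;q)_n$ and
$[n]=(1-q^n)/(1-q)$ for all integers $n$. For symmetric functions we follow
\cite{Mac}.

\section{Koornwinder moments}
\label{sec:moments}

The two sets of parameters are related by
\begin{equation}
\label{eq:par}
\frac{1-q}{\alpha}=(1+a)(1+c),\qquad \frac\gamma\alpha=-ac,\qquad
\frac{1-q}{\beta}=(1+b)(1+d),\qquad \frac\delta\beta=-bd.
\end{equation}
Let $\LL$ be the linear functional for
$p_k(x;a/\sqrt\xi,b\sqrt\xi,c/\sqrt\xi,d\sqrt\xi\,|\,q)$ with $\LL(1)=1$. Its
moments are rational functions of the parameters. Put
\[
y=\frac{1+\xi+2\sqrt\xi\,x}{1-q},\qquad y^n=\sum_{k=0}^n\sigma_{n,k}P_k(y),
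\]
where the $P_k$ are the monic orthogonal polynomials in $y$.

\begin{defn}
Let $\lambda=(\lambda_1,\dots,\lambda_m)$ be a partition, with zero parts
allowed, and let $n_i=\lambda_i+m-i$. The \emph{Koornwinder moment} and its
\emph{numerator} are
\[
M_\lambda=\det(\sigma_{n_i,m-j})_{i,j=1}^m,\qquad
N_\lambda=M_\lambda\prod_{(i,j)\in\lambda}
(\alpha\beta-\gamma\delta q^{2m-2-i+j}).
\]
\end{defn}

The product is the minimal denominator of $M_\lambda$
\cite[Proposition~6.4]{CKKLLS}. In particular $N_\lambda$ is a polynomial in
$\xi,\alpha,\beta,\gamma,\delta,q$.

\begin{thm}
\label{thm:main}
For every partition $\lambda$ and every real $q\ge0$, the polynomial
$N_\lambda$ in $\xi,\alpha,\beta,\gamma,\delta$ has nonnegative coefficients.
\end{thm}

By continuity in $q$, this is a consequence of the next result.

\begin{thm}
\label{thm:LR}
Let $q>0$, $q\ne1$. There are polynomials $P^\lambda_{\mu\nu}$ in
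$\alpha,\beta,\gamma,\delta$ with nonnegative coefficients such that
\[
N_\lambda=\sum_{\mu,\nu}P^\lambda_{\mu\nu}
\prod_{(i,j)\in\mu}(\beta+\xi\delta q^{m-1-i+j})
\prod_{(i,j)\in\nu}(\xi\alpha+\gamma q^{m-1-i+j}).
\]
The sum is over the partitions $\mu,\nu$ whose Littlewood-Richardson
coefficient $c^\lambda_{\mu\nu}$ is nonzero.
\end{thm}

\begin{example}
For $m=2$ we have
\begin{align*}
N_{(1,0)}&=(1+q+\alpha+\gamma)(\beta+\xi\delta q)
+(1+q+\beta+\delta)(\xi\alpha+\gamma q),\\
N_{(1,1)}&=(q+\alpha+q\gamma)(\beta+\xi\delta q)(\beta+\xi\delta)
+(1+q)(\beta+\xi\delta q)(\xi\alpha+\gamma q)\\
&\quad+(q+\beta+q\delta)(\xi\alpha+\gamma q)(\xi\alpha+\gamma).
\end{align*}
\end{example}

From now on $q>0$, $q\ne1$, is fixed, and $a,b,c,d,\xi$ are generic complex
numbers.

\section{An operator for the mixed moments}
\label{sec:one}

We work with homogeneous Laurent series in $X_1,X_2,X_3$ in which the exponent
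of $X_2$ is bounded below. Let $\tau_r$ replace $X_r$ by $qX_r$, and write
$\tau_{12}=\tau_1\tau_2$, $\tau_{23}=\tau_2\tau_3$, and
$\tau=\tau_1\tau_2\tau_3$. Put
\[
u_1=\frac{X_2}{X_1},\qquad u_3=\frac{X_2}{X_3},\qquad
\partial=X_2^{-1}\frac{1-\tau_2}{1-q},\qquad
E(u)=\sum_{n\ge0}\frac{(-1)^nq^{\binom n2}u^n}{(q)_n},
\]
so that $E(u)=(1-u)E(qu)$. Let $\Gamma_1$ multiply $X_1^s$ by $(-c)_{s+1}$, let
$\Gamma_3$ multiply $X_3^j$ by $(-d)_{j+1}$, and let
\[
C_1=\frac{E(-u_1)}{E(au_1)},\qquad C_3=\frac{E(-u_3)}{E(bu_3)},\qquad
D_r=\frac{C_r}{1+u_r}.
\]
With $\Gamma=\Gamma_1\Gamma_3$, $C=C_1C_3$, and $D=D_1D_3$, our operator is
\begin{equation}
\label{eq:H}
H=X_1X_3\,\Gamma^{-1}D^{-1}\,\partial\,C\,\Gamma .
\end{equation}
It preserves polynomials, since multiplying out gives
\begin{align}
\label{eq:H4}
(1-q)H&=X_1X_3X_2^{-1}(1-\tau_2)+X_3(1+a\tau_2)(1+c\tau_1)
+X_1(1+b\tau_2)(1+d\tau_3)\\
\notag&\quad+X_2(1-ab\tau_2)(1+c\tau_1)(1+d\tau_3).
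\end{align}
Note that $H$ does not involve $\xi$. The fugacity enters through the linear
functional
\[
\ev(X_1^sX_2^kX_3^j)=\delta_{k0}\,\xi^s(ac/\xi)_s(\xi bd)_j .
\]

\begin{thm}
\label{thm:one}
For each homogeneous polynomial $f$ of degree $l$ there is a polynomial
$p_f(y)$ of degree at most $l$ such that, for all $n\ge0$,
\[
\ev(H^nf)=(abcdq^l)_n\,\LL(p_f(y)y^n).
\]
\end{thm}

The proof uses the operator $K=K_1-\xi K_3$, where
\[
K_1=X_1+acX_3\tau_{12}+cX_2\tau_1(1-ab\tau_2),\qquad
K_3=X_3+bdX_1\tau_{23}+dX_2\tau_3(1-ab\tau_2).
\]

\begin{lem}
\label{lem:HK}
We have $HK=KH$.
\end{lem}

\begin{proof}
By the symmetry $(X_1,a,c)\leftrightarrow(X_3,b,d)$ it is enough to treat
$K_1$. Write $A\xrightarrow{F}A'$ if $FA=A'F$. Then
\begin{align*}
K_1&\xrightarrow{\ \Gamma\ }
X_1+qacdX_3\tau+c(qX_1+X_2)\tau_1+ac(X_3-bX_2)\tau_{12}\\
&\xrightarrow{\ C\ }
X_1+qacdX_3\tau+c(qX_1-aX_2)\tau_1+ac(X_3+X_2)\tau_{12}\\
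&\xrightarrow{\ \partial\ }
X_1+q^2acdX_3\tau+c(qX_1-aX_2)\tau_1+qac(X_3+qX_2)\tau_{12}\\
&\xrightarrow{D^{-1}}
X_1+q^2acdX_3\tau+qc(X_1+X_2)\tau_1+qac(X_3-bX_2)\tau_{12}\\
&\xrightarrow{\Gamma^{-1}}
X_1+qacX_3\tau_{12}+qcX_2\tau_1(1-ab\tau_2)
\xrightarrow{X_1X_3}K_1 .
\end{align*}
The third step uses $\partial X_2(1-\tau_2)=X_2(1-q^2\tau_2)\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\LL_{s,j}$ be $\LL$ with $(c,d)$ replaced by $(cq^s,dq^j)$. The
Askey-Wilson integral \cite{AW} gives
\begin{align*}
(\xi-ac)\LL_{1,0}&=\frac{(1-abcd)\bigl((1+c)(\xi+c)-(1-q)cy\bigr)}
{(1-bc)(1-cd)}\,\LL,\\
(1-\xi bd)\LL_{0,1}&=\frac{(1-abcd)\bigl((1+d)(1+\xi d)-(1-q)dy\bigr)}
{(1-ad)(1-cd)}\,\LL .
\end{align*}
Hence $\LL_{s,j}$ is $\LL$ times a polynomial of degree at most $s+j$. The
$X_2$-term of $K$ kills no monomial, so
$\mathbb C[X_1,X_2,X_3]=\mathbb C[X_1,X_3]\oplus K\,\mathbb C[X_1,X_2,X_3]$.
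We may therefore define functionals $\LL_f$, linear in $f$, by
\[
\LL_{Kf}=0,\qquad \LL_{X_1^sX_3^j}=\ev(X_1^sX_3^j)\,\LL_{s,j}.
\]
Then $\LL_f=p_f\LL$ with $\deg p_f\le l$. Also $\LL_f(1)=\ev(f)$, because
$\ev K=0$.

It remains to show that $\LL_{Hf}=(1-abcdq^l)\,y\,\LL_f$. By
Lemma~\ref{lem:HK} we may take $f=X_1^sX_3^j$, and after shifting $c$ and $d$ we
may take $f=1$. Modulo $K1$, equation \eqref{eq:H4} gives
\[
(1-q)H1\equiv\frac{(1+c)(\xi+c)(1-ad)X_3-(1+d)(1+\xi d)(1-bc)X_1}{c-\xi d}.
\]
Now substitute the formulas for $\LL_{1,0}$ and $\LL_{0,1}$, and use
\[
c(1+d)(1+\xi d)-d(1+c)(\xi+c)=(c-\xi d)(1-cd).\qedhere
\]
\end{proof}

\begin{cor}
\label{cor:det}
Up to a nonzero factor independent of $\lambda$,
\[
\det\bigl(\ev(H^{n_i}X_2^{m-j}X_3^{j-1})\bigr)_{i,j=1}^m
=(\alpha\beta)^{-|\lambda|}N_\lambda .
\]
\end{cor}

\begin{proof}
For $\lambda=\emptyset$ the matrix is triangular with nonzero diagonal. So the
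$m$ polynomials $p_f$ which occur form a basis of the span of
$P_0,\dots,P_{m-1}$. By Theorem~\ref{thm:one} the determinant is a fixed nonzero
multiple of $M_\lambda\prod_i(abcdq^{m-1})_{n_i}$, and
$abcd=\gamma\delta/(\alpha\beta)$.
\end{proof}

\section{Operators on triple tensor products}
\label{sec:lift}

Put $v=\sqrt q$. A \emph{module} is a finite-dimensional unitary
$U_v(\mathfrak{gl}_m)$-module with integral weights. The simple modules
$V_\kappa$, for $\kappa_1\ge\dots\ge\kappa_m$ in $\mathbb Z$, have the same
tensor product rules as for $GL_m$. We call $|\kappa|=\sum\kappa_i$ the
\emph{degree} and the numbers $\kappa_i+m-i$ the \emph{particles} of $V_\kappa$.
Let $\one$ be the trivial module, $V$ the vector module, and
$\Det=\Lambda^mV$. Tensoring with $V$ or $V^*$ moves one particle up or down by
one. We identify $\Det\otimes M$ with $M$ as a Hilbert space.

We need the following standard facts \cite[Chapter~2]{NT}. They are stated
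there for semisimple Lie algebras, and the braiding for $\mathfrak{sl}_m$ is to
be multiplied by $v^{\deg M\deg N/m}$.
\begin{itemize}
\item Adjoints of morphisms are morphisms, and the braiding
$\RR_{M,N}:M\otimes N\to N\otimes M$ satisfies $\RR_{M,N}^*=\RR_{N,M}$. The
braiding of $\Det$ with $V_\kappa$ is the scalar $v^{|\kappa|}$.
\item On the summand in which a particle leaves the position $s$, the
\emph{monodromy} $\RR^*\RR$ equals
\begin{equation}
\label{eq:mono}
q^{s-m+1}\ \text{ for }V\otimes V_\kappa,\qquad
q^{-s}\ \text{ for }V^*\otimes V_\kappa .
\end{equation}
\item There are morphisms $\iota:\one\to Y^*\otimes Y$, compatible with direct
sums and tensor products in $Y$, with $\iota^*\iota=\dim_qY$. If $W$ is simple
and $p$ is a projection onto a submodule $N$ of $Y\otimes W$, then
\begin{equation}
\label{eq:trace}
(\iota^*\otimes1)(1\otimes p)(\iota\otimes1)=\dim_qN/\dim_qW ,
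\end{equation}
and likewise with the factors in the opposite order. Here
$\dim_qV_\kappa=s_\kappa(v^{m-1},v^{m-3},\dots,v^{1-m})>0$.
\end{itemize}

\begin{defn}
For a module $Z$, let $\FF(Z)$ be the space of families of endomorphisms
\[
\Phi(M_1,M_2,M_3)\in\operatorname{End}(Z\otimes M_1\otimes M_2\otimes M_3)
\]
which are natural in the modules $M_1,M_2,M_3$, and which vanish whenever $M_2$
is simple of sufficiently large degree. We call $M_r$ the $r$th \emph{slot}. Let
$\FF_n\subset\FF(\one)$ consist of the families which vanish outside the
$\Det^{n-m+1}$-isotypic component.
\end{defn}

For $m=1$, an element of $\FF_n$ is a linear functional on the series of
degree $n$ in \S\ref{sec:one}. For this reason operators on families are written
on the right. If the value of $\Phi F$ at one triple of simple modules involves
the value of $\Phi$ at a second triple, we say that $F$ \emph{moves} the
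particles from the first triple to the second.

We first lift the factors of $H$. The operator $\lift{X_r}$ replaces $M_r$ by
$\Det\otimes M_r$. For any function $\varphi$, the operator
$\lift{\varphi(\tau_r)}$ multiplies by $\prod\varphi(q^s)$, the product being
over the particles $s$ of slot $r$. For a power series $f$ with $f(0)=1$, write
$f(t_1)\cdots f(t_m)=\sum_\nu f_\nu s_\nu(t_1,\dots,t_m)$ and put
\begin{align*}
\Phi\lift{f(u_1)}&=\sum_\nu f_\nu\,
\iota^*\Phi(M_1\otimes V_\nu^*,V_\nu\otimes M_2,M_3)\,\iota,\\
\Phi\lift{f(u_3)}&=\sum_\nu f_\nu\,
\iota^*\Phi(M_1,M_2\otimes V_\nu,V_\nu^*\otimes M_3)\,\iota .
\end{align*}
These lifts are multiplicative in $\varphi$ and in $f$. The operators
$\lift{X_r}$ and $\lift{\tau_r}$ pass through all of them by the same rules as
for $m=1$. Those built from $u_1,\tau_1$ commute with those built from
$u_3,\tau_3$.

Define $\lift{f(u_r\varphi(\tau_r)\varphi'(\tau_2))}$ from $\lift{f(u_r)}$ by
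giving the weight $\varphi(q^s)$ to each move $s\to s-1$ in slot $r$, and the
weight $\varphi'(q^k)$ to each move $k\to k+1$ in slot $2$. If the weights are
nonzero, this is conjugation by diagonal operators. Identities proved in that
case hold for all weights by continuity. When $F$ is given as a product of
factors of these kinds, $\lift F$ is the product of their lifts.

Next we define operators $\FF(Z)\to\FF(Z\otimes W)$, called \emph{strands} and
written without brackets. Let $e,\epsilon=\pm1$, and let $W=V$ if $e=1$ and
$W=V^*$ if $e=-1$. Put $\RR^{+}_{W,M}=\RR_{W,M}$,
$\RR^{-}_{W,M}=\RR_{M,W}^{-1}$, and $\tau_{\le r}=\tau_1\cdots\tau_r$. Define
\begin{equation}
\label{eq:strand}
\Phi\,X_r^e\tau_{\le r-1}^\epsilon\varphi(\tau_r)
=v^{\epsilon(m-1)(r-1)}\,
R^*\varphi(\tau_r)\Phi(\dots,W\otimes M_r,\dots)R .
\end{equation}
Here $R$ carries $W$ past $M_1\otimes\dots\otimes M_{r-1}$ by $\RR^{e\epsilon}$,
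and $\tau_r$ equals $q^s$ on the summand of $W\otimes M_r$ in which a particle
leaves $s$. By \eqref{eq:mono} and naturality,
\begin{equation}
\label{eq:right}
\Phi\,X_r^e\tau_{\le r}^\epsilon
=v^{\epsilon(m-1)(r+e)}\,R^*\Phi(\dots,M_r\otimes W,\dots)R,
\end{equation}
where $R$ now carries $W$ past $M_r$ too. We say that
$X_r^e\tau_{\le r}^\epsilon$ and $X_{r+1}^e\tau_{\le r}^\epsilon$ are \emph{at
junction $r$}. For $m=1$ all of these are the operators of \S\ref{sec:one}.

For a strand $A$, let $A^{\wedge l}$ be the compression of $A^l$ to
$\Lambda^lW\subset W^{\otimes l}$. Tensoring with $\Lambda^mW=\Det^{e}$ moves
each particle exactly once. Thus
\begin{equation}
\label{eq:top}
A^{\wedge m}=\lift A\qquad\text{for }A=X_r^e\tau_{\le r-1}^\epsilon\varphi(\tau_r).
\end{equation}

Our main tool says that strands are conjugated exactly as for $m=1$.

\begin{prop}
\label{prop:conj}
\begin{enumerate}
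\item[(a)] If $F$ is $X_r$ or an invertible $\varphi(\tau_r)$, and $A$ is a strand
\eqref{eq:strand}, then $\lift FA\lift F^{-1}$ is the strand $FAF^{-1}$.
\item[(b)] The operator $\lift{f(u_1)}$ commutes with the strands at junctions
$0,2,3$, and $\lift{f(u_3)}$ commutes with those at junctions $0,1,3$.
\item[(c)] Suppose that $A$ and $uA$ are both at junction $1$ with $u=u_1$, or both at
junction $2$ with $u=u_3$. Let $p=q^{\pm1}$ be such that $Au=p\,uA$ for $m=1$.
Then operators $\theta(u)A$ can be defined for all power series $\theta$,
linearly in $\theta$, so that
\[
\lift{f(u)}\,\theta(u)A\,\lift{f(u)}^{-1}=\frac{f(u)}{f(pu)}\theta(u)A .
\]
\end{enumerate}
\end{prop}

Part (c) rests on the following lemma.

\begin{lem}
\label{lem:loop}
Let $r\in\{1,2\}$, $A=X_r^e\tau_{\le r}^\epsilon$, and
$A'=X_{r+1}^e\tau_{\le r}^\epsilon$. Let $\Lambda_k=\Lambda^kW$, and write
$\Phi[Y|Y']$ for $\Phi$ with $M_r\otimes Y$ and $Y'\otimes M_{r+1}$ in slots $r$
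and $r+1$. If $\Phi B_k=\iota^*\Phi[\Lambda_k^*|\Lambda_k]\,\iota$ and
$B=\sum_kz^kB_k$, then
\[
B(A+zq^{-e\epsilon}A')=(A+zA')B .
\]
\end{lem}

\begin{proof}
Put $w=v^{e\epsilon}$ and $R=\RR^{e\epsilon}$, and let $\mathsf m$ denote the
monodromy for $R$. In every term $W$ is first carried past
$M_1\otimes\dots\otimes M_r$. We suppress this, and also the common factor
$v^{\epsilon(m-1)r}$. The maps
\[
i=1\otimes\iota:W\to W\otimes\Lambda_k^*\otimes\Lambda_k,\qquad
j=\iota\otimes1:W\to\Lambda_k^*\otimes\Lambda_k\otimes W
\]
satisfy $(R\otimes1)i=(1\otimes R^{-1})j$. So \eqref{eq:strand},
\eqref{eq:right}, and naturality give
\begin{align*}
\Phi(B_kA-AB_k)&=w^{m-1}\,i^*(1-\mathsf m\otimes1)\,
\Phi[W\otimes\Lambda_k^*|\Lambda_k]\,i,\\
\Phi(w^{-2}B_kA'-A'B_k)&=j^*(w^{-2}-1\otimes\mathsf m^{-1})\,
\Phi[\Lambda_k^*|\Lambda_k\otimes W]\,j .
\end{align*}
By \eqref{eq:mono}, on $W\otimes\Lambda_{k+1}^*$ the monodromy is $w^{2k-2m}$ on
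$\Lambda_k^*$ and $1$ on its complement. On $\Lambda_k\otimes W$ it is $w^{-2k}$
on $\Lambda_{k+1}$ and $w^2$ on its complement. Both complements therefore drop
out.

For $0\le k<m$ there is, up to a phase, one isometric morphism
$\eta:W\to\Lambda_k^*\otimes\Lambda_{k+1}$. Put $d_k=\dim_q\Lambda_k$. By
\eqref{eq:trace}, the coefficient of $z^{k+1}$ in the difference of the two
sides is
\[
\frac{w^{m-1}(1-w^{2k-2m})d_k+(w^{-2}-w^{2k})d_{k+1}}{d_1}\,
\eta^*\Phi[\Lambda_k^*|\Lambda_{k+1}]\,\eta .
\]
This is zero, since
$d_{k+1}/d_k=(w^{m-k}-w^{k-m})/(w^{k+1}-w^{-k-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
Parts (a) and (b) follow from \eqref{eq:strand}, \eqref{eq:right}, and the
naturality of the braiding. For (c) we claim that
\begin{equation}
\label{eq:loop}
\lift{1+zu}(A+zp\,uA)=(A+z\,uA)\lift{1+zu}.
\end{equation}
If $u=(X_{r+1}/X_r)^e$, this is Lemma~\ref{lem:loop}. Otherwise
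$u=(X_r/X_{r+1})^e$ and $B=z^m\lift u^{-1}\lift{1+u/z}$, where
$\lift u=\lift{X_r}^e\lift{X_{r+1}}^{-e}$. We then cancel $\lift u$ from
Lemma~\ref{lem:loop} using (a), and replace $z$ by $1/z$.

Each series $\theta$ with $\theta(0)=1$ equals $f(u)/f(pu)$ for a unique $f$.
Let $\Ad_\theta$ be conjugation by $\lift{f(u)}$, so that
$\Ad_\theta\Ad_{\theta'}=\Ad_{\theta\theta'}$. By \eqref{eq:loop}, the power
series $\Ad_{1+zu}^{-1}(A+z\,uA)$ in $z$ is unchanged by $z\mapsto pz$. Hence it
is constant, and $\Ad_{1+zu}A=A+z\,uA$.

It follows that $\Ad_{(1+z_1u)\cdots(1+z_lu)}A$ is symmetric in the $z_i$ and
affine in each. It thus equals $\sum_ke_k(z_1,\dots,z_l)A^{(k)}$, where
$A^{(k)}$ is independent of $l$ and raises the degree of slot $2$ by $k$ more
than $A$ does. Define $u^kA=A^{(k)}$. Then $\Ad_\theta A=\theta(u)A$, so
$\Ad_{\theta'}(\theta(u)A)=\theta'(u)\theta(u)A$ when $\theta(0)=1$. Linearity
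gives this for all $\theta$.
\end{proof}

We record two more identities.

\begin{lem}
\label{lem:pent}
For $r=1,3$ and all $s,t\in\mathbb C$ we have
$\lift{E(u_r(s+t\tau_r))}=\lift{E(su_r)}\lift{E(tu_r\tau_r)}$.
\end{lem}

\begin{proof}
Let $A=X_2^{-1}\tau_1^{-1}$ if $r=1$, and $A=X_2^{-1}\tau_{12}$ if $r=3$. By
Proposition~\ref{prop:conj}, both sides conjugate $A$ into
$A-u_rA(s+t\tau_r)$. So their quotient commutes with $A$, and by \eqref{eq:top}
with $\lift A$. It also commutes with $\lift{X_2}$, hence with $\lift{\tau_1}$ if
$r=1$ and with $\lift{\tau_{12}}$ if $r=3$. But the quotient is $1+\sum_{l\ge1}F_l$,
where $F_l$ transfers degree $l$ from slot $r$ to slot $2$, and this conjugation
multiplies $F_l$ by $q^{\pm l}$. Thus every $F_l$ is zero.
\end{proof}

\begin{lem}
\label{lem:level}
Let $\Phi\in\FF_n$ and $R=\RR_{V,M_1\otimes M_2}$. Then
\[
\Phi\,X_3\tau^{\pm1}\varphi(\tau_3)
=q^{\pm(n-1)}R^{-1}\varphi(\tau_3)\Phi(M_1,M_2,V\otimes M_3)R .
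\]
\end{lem}

\begin{proof}
The monodromy of $V$ with $M_1\otimes M_2\otimes M_3$ is $q^{1-m}R^*\tau_3R$. By
\eqref{eq:mono} it equals $q^{n-2m+1}$ on the $\Det^{n-m+1}$-isotypic component.
So there $R^*\tau_3=q^{n-m}R^{-1}$. Use this in \eqref{eq:strand}, noting that
$\RR^-_{V,M_1\otimes M_2}=(R^*)^{-1}$.
\end{proof}

Thus for strands with $e=1$ applied to $\FF_n$ we may consistently substitute
$\tau=q^{n-1}$, just as for $m=1$. This gives a meaning to every term of $K$. For
example, $X_3$ is a multiple of a strand at junction $3$, and $X_2\tau_3$ and
$X_3\tau_3$ are multiples of strands at junction $2$.

\section{Determinants}
\label{sec:det}

The particles of slot $2$ will be allowed to become negative, and the times at
which they do so will record $\lambda$. If an operator $F$ never moves a
particle of slot $2$ down, let $\bar F$ be obtained by giving the weight $[k+1]$
to each move $k\to k+1$ in that slot. This operation respects products. Let
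$\Pi_p$ keep the part of a family in which slot $2$ has exactly $p$ negative
particles. Since $[0]=0$, every such $\bar F$ commutes with $\Pi_p$. Put
\[
\bar H=X_1X_3\,\Gamma^{-1}\bar D^{-1}X_2^{-1}\bar C\,\Gamma .
\]

Fix $T>n_1$, let $p_t$ be the number of $i$ with $n_i<t$, and put
\[
\mathbf H_\lambda=\lift{\bar H}\Pi_{p_{T-1}}\lift{\bar H}\Pi_{p_{T-2}}\cdots
\lift{\bar H}\Pi_{p_0}.
\]
Let $\Omega^\lambda_{\mu\nu}\in\FF_{T+m-1}$ be the orthogonal projection onto the
$\Det^T$-isotypic component at the triple
\[
(V_\mu^*\otimes\Det^T,\ V_\lambda\otimes\Det^{-T},\ V_\nu^*\otimes\Det^T),
\]
and zero at the other triples of simple modules. Its rank is
$c^\lambda_{\mu\nu}$. The numbers
\[
Q^\lambda_{\mu\nu}=(\Omega^\lambda_{\mu\nu}\mathbf H_\lambda)(\one,\one,\one)
\]
do not depend on $\xi$.

\begin{thm}
\label{thm:det}
We have $Q^\emptyset_{\emptyset\emptyset}\ne0$, and, summing over partitions,
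\[
\frac{N_\lambda}{(\alpha\beta)^{|\lambda|}}
=\sum_{\mu,\nu}\frac{Q^\lambda_{\mu\nu}}
{Q^\emptyset_{\emptyset\emptyset}\dim_qV_\lambda}
\prod_{(i,j)\in\mu}(1-\xi bdq^{m-1-i+j})
\prod_{(i,j)\in\nu}(\xi-acq^{m-1-i+j}).
\]
\end{thm}

The proof takes three lemmas. They identify the solutions of $\Phi\bar K=0$ with
an $m$th exterior power.

Let $\phi$ be a function of $\kappa$ which vanishes in large degree. We view it
as a function of the particles $k_1>\dots>k_m$, that is, as an alternating form.
Let $\Phi_\phi\in\FF_n$ act by the scalar $\phi(\kappa)/\dim_qV_\kappa$ when
$M_2=V_\kappa$. If $M_1=\one$ and $M_2=V_\kappa$, only one simple $M_3$
contributes to $\FF_n$. Its particles are the numbers $n-k_i$, and the isotypic
component is one-dimensional. So for $M_1=\one$ any $\Phi\in\FF_n$ agrees with a
unique $\Phi_\phi$, and we put $\rho_1\Phi=\phi$. Define $\rho_3\Phi$ in the same
way from $M_3=\one$.

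\begin{lem}
\label{lem:two}
Let $F$ be a product of factors involving only $X_2$ and $X_3$. Then
$\rho_1(\Phi\lift F)=(\rho_1\Phi)\circ\Lambda^mF$, where the monomials
$X_2^kX_3^j$ of a given degree are indexed by $k$. The same holds with $1$ and $3$
exchanged. Moreover $\Phi_\phi\lift{f(u_r)}=\Phi_{\phi\circ\Lambda^mf}$ for $r=1,3$.
\end{lem}

\begin{proof}
By \eqref{eq:trace}, the term of $\lift{f(u_r)}$ indexed by $\nu$ replaces
$\phi(\kappa)$ by $f_\nu\sum_{\kappa'}c^{\kappa'}_{\nu\kappa}\phi(\kappa')$. The
bialternant formula for Schur functions gives the last statement, and so the
first for $F=f(u_3)$. For shifts and diagonal operators the first statement is
clear.
\end{proof}

\begin{lem}
\label{lem:sol}
Let
\begin{equation}
\label{eq:K}
K'=X_1\varphi_1(\tau_1)-X_3\varphi_3(\tau_3)
+X_2(c_1\tau_1-c_3\tau_3)\varphi_2(\tau_2),
\end{equation}
where $\varphi_1,\varphi_3$ have no zeros on $q^{\mathbb Z}$. For $r=1,3$ choose nonzero
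$G_r$ with $G_r(q^{s+1})=G_r(q^s)/\varphi_r(q^s)$, and put
\[
J=E(-c_1u_1\tau_1\varphi_2(\tau_2))\,E(-c_3u_3\tau_3\varphi_2(\tau_2))\,
G_1(\tau_1)G_3(\tau_3).
\]
The solutions of $\Phi K'=0$ in $\FF_n$ are the families $\Phi_\phi\lift J$. For
$r=1,3$, the map $\phi\mapsto\rho_r(\Phi_\phi\lift J)$ is invertible, and is a
nonzero multiple of the $m$th exterior power of the same map for $m=1$.
\end{lem}

\begin{proof}
Conjugation by $\lift{G_1G_3}$ removes $\varphi_1$ and $\varphi_3$ from $K'$. By
Proposition~\ref{prop:conj}, $\lift{E(-c_ru_r\tau_r\varphi_2)}$ conjugates
$X_r+c_rX_2\tau_r\varphi_2$ into $X_r$, and commutes with the corresponding
operator for the other value of $r$. So $\lift JK'=(X_1-X_3)\lift J$.

By Lemma~\ref{lem:level}, the equation $\Phi(X_1-X_3)=0$ says that
\[
\Phi(Y\otimes M_1,M_2,M_3)=\RR_{Y,M_1\otimes M_2}^{-1}\,
\Phi(M_1,M_2,Y\otimes M_3)\,\RR_{Y,M_1\otimes M_2}
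\]
for $Y=V$, and then by iteration for all summands $Y$ of powers of $V$. A
solution which vanishes for $M_1=\one$ therefore vanishes for $M_1=\Det^{-l}$,
and so for all $M_1$. As each $\Phi_\phi$ is a solution, there are no others.

When slot $1$ moves from $\one$ to $V_\nu^*$, the product of the weights $q^s$ is
$q^{n(\nu)-n(\nu')}$. The coefficients of $s_\nu$ in $\prod_iE(-t_i)$ and in
$\prod_iE(t_i)^{-1}$ are $q^{n(\nu')}$ and $q^{n(\nu)}$, divided by the same hook
polynomial \cite[I.3, Example~2]{Mac}. So for $M_1=\one$ we may replace the first
factor of $J$ by $E(c_1u_1\varphi_2)^{-1}$, whatever $m$ is. Also $\lift{G_1}$ is
then a nonzero scalar. Now Lemma~\ref{lem:two} shows that the map for $r=1$ is a
multiple of an exterior power, and each of its factors is invertible. The case
$r=3$ is the same.
\end{proof}

If $\psi_i=\Phi_{\phi_i}J$, $1\le i\le m$, are solutions in degree $n$ for $m=1$,
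we define $\psi_1\wedge\dots\wedge\psi_m\in\FF_n$ to be $\Phi_\phi\lift J$ with
$\phi=\det(\phi_i(k_j))$. On $\FF_n$ the operator $\bar K$ has the form
\eqref{eq:K}, and for it we choose
\begin{equation}
\label{eq:G}
G_1(q^s)=(\xi bd)_{n-s},\qquad G_3(q^j)=\xi^{n-j}(ac/\xi)_{n-j}.
\end{equation}

\begin{lem}
\label{lem:wedge}
For solutions of $\psi\bar K=0$ in degree $n$ we have
\[
(\psi_1\wedge\dots\wedge\psi_m)\lift{\bar H}
=\psi_1\bar H\wedge\dots\wedge\psi_m\bar H,
\]
up to a nonzero factor independent of the $\psi_i$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:conj} and Lemma~\ref{lem:level}, each step in the proof
of Lemma~\ref{lem:HK} other than the third holds for all $m$, for both $K_1$ and
$K_3$. These steps remain true with bars. With bars, the third step is
conjugation by $\lift{X_2^{-1}}$, which takes $X_2(1-\tau_2)(1-q\tau_2)$ to
$X_2(1-q\tau_2)(1-q^2\tau_2)$. Hence $\lift{\bar H}\bar K=\bar K\lift{\bar H}$.

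Write $\bar H=F_3F_2F_1$, where
\[
F_1=\bar C_3\Gamma_3,\qquad
F_2=X_1\Gamma_1^{-1}\bar D_1^{-1}X_2^{-1}\bar C_1\Gamma_1,\qquad
F_3=X_3\Gamma_3^{-1}\bar D_3^{-1}.
\]
The same rules show that $F_1\bar KF_1^{-1}$ and $F_3^{-1}\bar KF_3$ have the form
\eqref{eq:K}. Without bars, their $X_2$-terms are
\[
X_2(c\tau_1+\xi bd\tau_3)(1+a\tau_2)\qquad\text{and}\qquad
X_2(c\tau_1+\xi bd\tau_3)(1+qa\tau_2).
\]
So each $\lift{F_i}$ maps one of the solution spaces of Lemma~\ref{lem:sol} to
another. The factors $F_1$ and $F_3$ do not involve $X_1$, and $F_2$ does not
involve $X_3$. Apply $\rho_1$ or $\rho_3$ accordingly. By Lemmas~\ref{lem:two}
and~\ref{lem:sol}, each $\lift{F_i}$ is a nonzero multiple of $\Lambda^mF_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
First let $m=1$. Let $\chi_k$ be the solution of $\psi\bar K=0$ for which $\phi$ is
the indicator function of $k$, taken in whichever degree is required. Since
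$[0]=0$, the operator $J$ does not mix negative and nonnegative powers of $X_2$.
By \eqref{eq:G} we have $\chi_0=\ev$. The only term of $\bar H$ which lowers the
exponent of $X_2$ is $X_1X_3X_2^{-1}$, and it preserves $n-s$ and $n-j$. Hence
\[
\chi_{k-1}\bar H=\chi_k+(\text{a combination of the $\chi_l$ with $l<k$}).
\]

For general $m$ put $\Psi=\chi_{n_1-T}\wedge\dots\wedge\chi_{n_m-T}\in\FF_{T+m-1}$.
Apply the factors of $\mathbf H_\lambda$ up to $\Pi_{p_t}$. We claim that the
result is a multiple of a wedge whose $i$th factor is $\chi_{n_i-t}$ plus lower
terms if $n_i<t$, and is $\ev\bar H^{n_i-t}$ if $n_i\ge t$. Factors of the first
kind are supported on negative powers of $X_2$, and those of the second kind on
nonnegative powers. By Lemma~\ref{lem:wedge} the next $\lift{\bar H}$ acts on each
factor. Only a factor with $n_i=t-1$ becomes mixed, and $\Pi_{p_{t-1}}$ replaces it
by its nonnegative part $\ev$. This proves the claim by downward induction on $t$.

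Modulo negative powers of $X_2$, the operator $\bar H$ is conjugate to $H$ by
$X_2^k\mapsto[k]!\,X_2^k$. Taking $t=0$ and applying $\rho_1$, we obtain from
Corollary~\ref{cor:det}
\[
(\Psi\mathbf H_\lambda)(\one,\one,\one)
=\mathrm{const}\cdot(\alpha\beta)^{-|\lambda|}N_\lambda ,
\]
where the constant is nonzero and, for fixed $T$, independent of $\lambda$.

Now compute the left side by following the particles from $(\one,\one,\one)$ at
time $0$. Each $\lift{\bar H}$ moves a particle of slot $2$ down by at most one, and
a particle of slot $1$ or $3$ up by at most one. The $i$th particle of slot $2$ is
nonnegative at time $n_i$, so it is at least $n_i-T$ at time $T$. On the other hand
$\Psi$ vanishes unless this particle is at most $n_i-T$ for every $i$. Thus only
the triples in the definition of $\Omega^\lambda_{\mu\nu}$ contribute, with $\mu$
and $\nu$ partitions. At such a triple $\Psi$ equals
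\[
\frac{\Omega^\lambda_{\mu\nu}}{\dim_qV_\lambda}
\prod_{i=1}^m(\xi bd)_{\mu_i+m-i}\,\xi^{\nu_i+m-i}(ac/\xi)_{\nu_i+m-i}.
\]
Dividing by the case $\lambda=\emptyset$ completes the proof.
\end{proof}

\section{Positivity}
\label{sec:pos}

Put $g=\gamma/\alpha=-ac$ and $h=\delta/\beta=-bd$.

\begin{thm}
\label{thm:pos}
The number $Q^\lambda_{\mu\nu}$ is a polynomial in $1/\alpha,g,1/\beta,h$ with
nonnegative coefficients. Its total degree is at most $|\mu|$ in $1/\alpha,g$, and
at most $|\nu|$ in $1/\beta,h$.
\end{thm}

We first conjugate $H$ so that $a,b,c,d$ disappear. Let $H_z$ be \eqref{eq:H} with
$\partial$ replaced by $\partial_z=X_2^{-1}(1-z\tau_2)/(1-q)$. Let $\Theta$ multiply
$X_1^s$ by $q^{\binom s2}$, and put
\[
S_1=E(au_1(1-\tau_1))^{-1},\qquad S_3=E(du_3(1-\tau_3)),\qquad S=\Theta S_1S_3,
\]
\[
L_1=X_1(1+gu_1),\qquad L_3=X_3(1+u_3).
\]
We shall use the six strands
\[
(A_1,\dots,A_6)=(X_1^{-1},\ X_1^{-1}\tau_1,\ X_2^{-1}\tau_1,\ X_2^{-1}\tau_{12},\
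X_3^{-1}\tau_{12},\ X_3^{-1}\tau)
\]
and the combinations
\[
Y_1=\frac{A_1-A_2}{1-q},\quad Y_2=\frac{A_3-zA_4}{1-q},\quad
Y_3=\frac{A_5-A_6}{1-q},\quad
Z_1=\frac{1}{1+gu_1}A_2,\quad Z_3=\frac{1}{1+u_3}A_5 .
\]
The last two are defined by Proposition~\ref{prop:conj}(c), as $A_2=u_1A_3$ and
$A_5=u_3A_4$.

\begin{prop}
\label{prop:nabla}
We have $\lift S\lift{H_z}\lift S^{-1}=\lift{L_1L_3}\nabla^{\wedge m}$, where
\[
\nabla=Y_1+Y_2+zhY_3+\frac1\alpha Z_1+\frac z\beta Z_3 .
\]
\end{prop}

\begin{proof}
In this paragraph all operators are lifted, and we omit the brackets. Put
\[
U_1=E(-u_1)\cdot\Gamma_1\Theta^{-1}\cdot\frac{E(-qau_1)}{E(qacu_1)},\qquad
U_3=E(bu_3)^{-1}\cdot\Gamma_3\cdot\frac{E(-u_3)}{E(du_3)}.
\]
We have $\Gamma_1^{-1}u_1\Gamma_1=u_1(1+c\tau_1)$ and
$\Gamma_3^{-1}u_3\Gamma_3=u_3(1+d\tau_3)$. So Lemma~\ref{lem:pent} gives
\begin{align*}
C_1\Gamma_1&=E(-u_1)\Gamma_1E(acu_1\tau_1)^{-1}E(au_1)^{-1},&
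C_3\Gamma_3&=E(bu_3)^{-1}\Gamma_3E(-u_3)E(-du_3\tau_3),\\
D_1\Gamma_1&=E(-qu_1)\Gamma_1E(acu_1\tau_1)^{-1}E(au_1)^{-1},&
D_3\Gamma_3&=E(bu_3)^{-1}\Gamma_3E(-qu_3)E(-qdu_3\tau_3),\\
S_1&=E(-au_1\tau_1)^{-1}E(au_1)^{-1},& S_3&=E(du_3)E(-du_3\tau_3).
\end{align*}
Using $\Theta^{-1}u_1\Theta=u_1\tau_1/q$, $\Theta X_1=X_1\tau_1\Theta$, and
$\tau_rX_r=qX_r\tau_r$, we find
\begin{align*}
C_1\Gamma_1&=U_1\Theta S_1,&
\Theta S_1X_1(D_1\Gamma_1)^{-1}&=L_1U_1^{-1}\tau_1,\\
C_3\Gamma_3&=U_3S_3,& S_3X_3(D_3\Gamma_3)^{-1}&=L_3U_3^{-1}.
\end{align*}
Therefore $SH_zS^{-1}=L_1L_3\,U^{-1}\tau_1\partial_zU$, where $U=U_1U_3$.

By \eqref{eq:top} we have $\lift{\tau_1\partial_z}=Y_2^{\wedge m}$, so it remains to
show that $\lift U^{-1}Y_2\lift U=\nabla$. Now $\lift{U_3}$ commutes with $A_3$, and
$\lift{U_1}$ commutes with $A_4$. Conjugating by the three factors of $U_1$ and of
$U_3$ in turn, Proposition~\ref{prop:conj} gives
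\begin{align*}
A_3&\mapsto A_3+q^{-1}A_2\mapsto A_1+(1+cu_1)A_3
\mapsto A_1+\frac{(1+au_1)(1+cu_1)}{1-acu_1}A_3,\\
A_4&\mapsto A_4-bA_5\mapsto(1-bu_3)A_4-bdA_6
\mapsto\frac{(1-bu_3)(1-du_3)}{1+u_3}A_4-bdA_6 .
\end{align*}
By \eqref{eq:par}, the two fractions are
\[
1-u_1+\frac{1-q}{\alpha}\cdot\frac{u_1}{1+gu_1}\qquad\text{and}\qquad
1-hu_3-\frac{1-q}{\beta}\cdot\frac{u_3}{1+u_3}.\qedhere
\]
\end{proof}

\begin{example}
For $m=1$ and $z=1$ the right side is
$L_1L_3(Y_1+Y_2+hY_3)+\alpha^{-1}L_3\tau_1+\beta^{-1}L_1\tau_{12}$, which acts on
polynomials with nonnegative coefficients. With Theorem~\ref{thm:one} this recovers
the positivity of $N_{(n)}$ found in \cite{CW1}.
\end{example}

In the example $L_r$ cancels the denominator of $Z_r$. The next two lemmas do this
for general $m$.

\begin{lem}
\label{lem:order}
The operator $\nabla^{\wedge m}$ is a linear combination of the compressions to
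$\Lambda^mV^*$ of the products
\[
Z_1^{\wedge i}Z_3^{\wedge j}Y_1^{\wedge l_1}Y_2^{\wedge l_2}Y_3^{\wedge l_3},
\qquad i+j+l_1+l_2+l_3=m.
\]
Each coefficient is a polynomial in $1/\alpha,g,1/\beta,h,z$ with nonnegative
coefficients, of degree at most $i$ in $1/\alpha,g$ and at most $j+l_3$ in
$1/\beta,h$.
\end{lem}

\begin{proof}
Write $\doteq$ for equality after compression to $\Lambda^2V^*$, and $A\prec A'$ if
$A'A\doteq qAA'$. Up to positive scalars, $A_1,\dots,A_6$ carry $V^*$ by $\RR^-$ to
the six ends of the three slots, in order from left to right. So for $k<l$ the braid
in $A_lA_k$ is the braid in $A_kA_l$ preceded by $\RR^-_{V^*,V^*}$. This map is a
scalar of square $q$ on $\Lambda^2V^*$. Hence $A_k\prec A_l$.

By Proposition~\ref{prop:conj}, each term of the list
\[
A_1,\quad \theta(u_1)A_2,\quad \theta(u_1)A_3,\quad
\theta'(u_3)A_4,\quad \theta'(u_3)A_5,\quad A_6
\]
is in the relation $\prec$ with every later term, provided that
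$\theta(0)\theta'(0)\ne0$. By continuity this holds for all $\theta,\theta'$. The
choices $\theta=u^k/(1+gu)$ and $\theta'=u^k/(1+u)$, $k=0,1$, give in particular
\[
A_2-Z_1\prec Z_1\prec A_3-gZ_1,\qquad A_4-Z_3\prec Z_3\prec A_5-Z_3 .
\]
We conclude that $Z_1\prec Z_3$, that $Y_r\prec Y_{r'}$ for $r<r'$, and that
\begin{align*}
Y_1Z_1&\doteq q^{-1}(Z_1Y_1+Z_1^2),& Y_2Z_1&\doteq qZ_1Y_2+gZ_1^2,&
Y_3Z_1&\doteq qZ_1Y_3,\\
Y_1Z_3&\doteq q^{-1}Z_3Y_1,& Y_2Z_3&\doteq q^{-1}(Z_3Y_2+zZ_3^2),&
Y_3Z_3&\doteq qZ_3Y_3+Z_3^2 .
\end{align*}
After compression to $\Lambda^mV^*$ these rules apply to any two adjacent letters of
a word in $\nabla^m$. They sort the word, with nonnegative coefficients. The number
of letters $Z_1$ never decreases, and it increases when a factor $g$ appears. The
total number of letters $Z_3$ and $Y_3$ never decreases. This gives the bounds on the
degrees.
\end{proof}

\begin{lem}
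\label{lem:comp}
Identify $\Det\otimes\Lambda^iV^*$ with $\Lambda^{m-i}V$ by a unitary morphism. Up to
positive factors depending only on $q,m,i$,
\begin{align*}
\lift{L_1}Z_1^{\wedge i}&=\lift{\tau_1}
\bigl((X_1+qgX_2)\tau_1^{-1}\bigr)^{\wedge(m-i)},\\
\lift{L_3}Z_3^{\wedge i}&=\lift{\tau_{12}}
\bigl((X_3+q^{-1}X_2)\tau_{12}^{-1}\bigr)^{\wedge(m-i)} .
\end{align*}
\end{lem}

\begin{proof}
The strands $A=X_1\tau_1^{-1}$ and $A_2$ carry $V$ and $V^*$ to the same place, both by
$\RR^-$. On a simple module any braid is a multiple of an isometry. So up to positive
factors $A^{\wedge m}A_2^{\wedge i}$ and $A^{\wedge(m-i)}$ both carry the simple module
$\Lambda^{m-i}V$ to that place, and they agree. By \eqref{eq:top},
$A^{\wedge m}$ is a positive multiple of $\lift{\tau_1^{-1}X_1}$. Conjugation by
$\lift{E(-qgu_1)}$ takes $A_2$ to $Z_1$, takes $A$ to $(X_1+qgX_2)\tau_1^{-1}$, and
takes $\lift{\tau_1^{-1}X_1}$ to $\lift{\tau_1^{-1}L_1}$. This is the first formula.
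For the second use $X_3\tau_{12}^{-1}$, $A_5$, and $\lift{E(-u_3)^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
For $z\notin q^{\mathbb Z}$ choose $\omega$ with
$\omega(q^k)/\omega(q^{k-1})=(1-zq^k)/(1-q)$. Conjugate
Proposition~\ref{prop:nabla} by $\lift{\omega(\tau_2)}$ and let $z\to1$. Then $H_z$
becomes $\bar H$, $Y_2$ becomes $A_3$, and operators which never move slot $2$ down
acquire bars. Note that $\lift{L_3}$ commutes with $Z_1$. By Lemmas~\ref{lem:order}
and~\ref{lem:comp}, $\lift{\bar S}\lift{\bar H}\lift{\bar S}^{-1}$ is a combination, with
coefficients as in Lemma~\ref{lem:order}, of compressions of
\begin{equation}
\label{eq:step}
\lift{\tau_1}\bigl((X_1+qg\bar X_2)\tau_1^{-1}\bigr)^{\wedge(m-i)}\,
\lift{\tau_{12}}\bigl((X_3+q^{-1}\bar X_2)\tau_{12}^{-1}\bigr)^{\wedge(m-j)}\,
Y_1^{\wedge l_1}A_3^{\wedge l_2}Y_3^{\wedge l_3}.
\end{equation}

In $Q^\lambda_{\mu\nu}$ we may replace each $\lift{\bar H}$ by this conjugate, at the cost
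of a power of $q$. Indeed, $\lift{\bar S}$ commutes with every $\Pi_p$. At
$(\one,\one,\one)$ it acts by a power of $q$, because $1-\tau_r$ vanishes on the move
$0\to-1$. Finally $\Omega^\lambda_{\mu\nu}\lift{\bar S}^{-1}$ is a power of $q$ times
$\Omega^\lambda_{\mu\nu}$, plus terms in which slot $2$ has smaller degree. We saw in the
proof of Theorem~\ref{thm:det} that such terms do not contribute.

Now expand using \eqref{eq:step} and \eqref{eq:strand}, and decompose each new tensor
product in a slot into simple modules by isometries. We treat $A_3^{\wedge l_2}$ as one
operation, which tensors slot $2$ with $\Lambda^{l_2}V^*$. By naturality no cross terms
occur. Thus $Q^\lambda_{\mu\nu}$ is a finite sum, over histories of the particles, of
terms
\[
(\text{monomial in }1/\alpha,g,1/\beta,h)\cdot(\text{weight})\cdot
f^*\Omega^\lambda_{\mu\nu}f,
\]
where the vector $f$ does not depend on $\alpha,\beta,\gamma,\delta$. We have
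$f^*\Omega^\lambda_{\mu\nu}f=\|\Omega^\lambda_{\mu\nu}f\|^2\ge0$. The weight is a positive
number times a factor $[s]$ for each move $s\to s-1$ in slot $1$ or $3$, and a factor
$[k+1]$ for each move $k\to k+1$ in slot $2$.

We check that the weight is nonnegative. If a particle of slot $1$ or $3$ ever becomes
negative, the weight contains $[0]=0$. In each step a particle of slot $2$ moves down at
most once, and does so before it moves up. Until time $n_i$ the $i$th particle begins each
step at a nonnegative position, so its upward moves have $k\ge-1$. It is nonnegative at
time $n_i$ and equals $n_i-T$ at time $T$, so after time $n_i$ it never moves up. Hence a
nonzero weight has no negative factor.

By Lemma~\ref{lem:order} and \eqref{eq:step}, a step which raises the degrees of slots
$1$ and $3$ by $\Delta_1$ and $\Delta_3$ has degree at most $m-\Delta_1$ in $1/\alpha,g$,
and at most $m-\Delta_3$ in $1/\beta,h$. Summing over the $T$ steps gives $|\mu|$ and
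$|\nu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
By Theorems~\ref{thm:det} and~\ref{thm:pos}, $Q^\emptyset_{\emptyset\emptyset}$ is a
positive number independent of $\alpha,\beta,\gamma,\delta$. If $Q^\lambda_{\mu\nu}\ne0$,
then $c^\lambda_{\mu\nu}\ne0$, and so $|\mu|+|\nu|=|\lambda|$. We may therefore take
\[
P^\lambda_{\mu\nu}=\frac{\alpha^{|\mu|}\beta^{|\nu|}Q^\lambda_{\mu\nu}}
{Q^\emptyset_{\emptyset\emptyset}\dim_qV_\lambda}.\qedhere
\]
\end{proof}

\begin{remark}
The inner products used above depend on $q$, and a single squared norm need not be a
polynomial in $q$. This is why the argument does not reach the coefficients of the powers
of $q$.
\end{remark}

\section{Other minors}
\label{sec:skew}

Every $m\times m$ minor of the matrix of mixed moments has the form
\[
M_{\lambda,\pi}=\det(\sigma_{\lambda_i+m-i,\,\pi_j+m-j})_{i,j=1}^m .
\]
Cho et al.\ \cite[Conjecture~4.7]{CKKLLS} extended Rains' conjecture to these minors at
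certain special values of the parameters, among them $\gamma=0$ and $\delta=0$. The same
proof settles these two cases at every real $q\ge0$.

\begin{thm}
\label{thm:skew}
Let $\gamma=0$ or $\delta=0$, and let $q\ge0$ be real. Then
$(\alpha\beta)^{|\lambda|-|\pi|}M_{\lambda,\pi}$ is a polynomial in the four remaining
parameters with nonnegative coefficients.
\end{thm}

\begin{proof}
Since $\sigma_{n,k}=M_{(n-k,0^k)}$, the expression is a polynomial in all the parameters,
and we may assume that $q\ne0,1$. Exchanging $(a,c)$ with $(b,d)$ and inverting $\xi$
multiplies $\sigma_{n,k}$ by $\xi^{k-n}$. So we may assume that $\delta=0$, and take $d=0$.

Then $\LL_{s,j}$ is independent of $j$. Modulo $K$, the monomial $f=X_2^kX_3^j$ is a
combination of monomials $X_1^sX_3^{j+k-s}$ with $s\le k$, so $\deg p_f\le k$ in
Theorem~\ref{thm:one}. As $\ev(H^nf)=0$ for $n<k$, the polynomial $p_f$ is a multiple of
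$P_k$. The case $n=k$ fixes the constant, and
\[
\ev(\bar H^nX_2^kX_3^j)=\xi^k(ac/\xi)_k\,\sigma_{n,k}.
\]

Choose $l\ge\pi_1$. Repeat the proof of Theorem~\ref{thm:det} in $\FF_{T+l+m-1}$, with
$V_\nu^*\otimes\Det^{T+l}$ in the third slot of $\Omega^\lambda_{\mu\nu}$, and evaluate at
$(\one,V_\pi,V_\pi^*\otimes\Det^l)$. Call the resulting numbers
$Q^{\lambda,\pi}_{\mu\nu}$. They vanish unless $\pi\subset\nu$, because a particle of slot
$3$ moves up by at most one in each step. We obtain
\[
M_{\lambda,\pi}=\frac{\dim_qV_\pi}{\dim_qV_\lambda}\sum_{\mu,\nu}
\frac{Q^{\lambda,\pi}_{\mu\nu}}{Q^{\emptyset,\emptyset}_{\emptyset\emptyset}}
\prod_{(i,j)\in\nu/\pi}(\xi+gq^{m-1-i+j}).
\]
Since $S_3=1$, the operator $\lift{\bar S}$ acts at the new initial triple by a power of
$q$, and the proof of Theorem~\ref{thm:pos} applies. The bounds on the degrees are now
$|\mu|$ and $|\nu|-|\pi|$, with $|\mu|+|\nu|=|\lambda|$. The result follows.
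\end{proof}

\end{document}
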